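\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Stability of planar Keller--Segel waves]{Weighted contraction and asymptotic stability of planar Keller--Segel waves in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: We study the planar waves invading vacuum in the Keller--Segel system with logarithmic sensitivity $\chi$ and chemical diffusivity $\ep$. For $0\le\ep\le\chi$ we prove that they are nonlinearly asymptotically stable in every dimension, on the whole space and on periodic channels of any width. Earlier results for these waves need a thin channel and zero or small $\ep$. The proof combines a weight built from the profile equation, like the large-shock weight of Vasseur, Wang and Zhang, with a projected anti-derivative. For $\ep>0$ the resulting weighted distance to the wave is nonincreasing in time. In $\RR^d$ with $d\ge3$, no zero mass condition is needed.

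\section{Introduction}

This paper deals with the stability of planar traveling waves of the chemotaxis system
\begin{equation}\label{KS}
\left\{\begin{array}{l}
n_t=\Delta n-\chi\nabla\cdot(n\nabla\ln c),\\[1mm]
c_t=\ep\Delta c-nc,\qquad\qquad t>0,\quad (x,y)\in\Omega=\RR\times\Sigma,\\[1mm]
(n,c)|_{t=0}=(n_0,c_0).
\end{array}\right.
\end{equation}
Here $n$ is the cell density, $c>0$ is the concentration of the chemical that the cells consume, $\chi>0$ and $\ep\ge0$. The cross-section $\Sigma$ is a product of $d-1$ lines and circles, $d\ge1$. Thus $\Omega$ may be $\RR^d$ or a periodic channel of any width.

A planar wave $(\bar n,\bar c)(x-st)$, $s>0$, describes cells advancing into a region where there are none:
\[
(\bar n,\bar c)(-\infty)=\big(s^2(\chi+\ep)/\chi^2,\,0\big),\qquad(\bar n,\bar c)(+\infty)=(0,c_+),\quad c_+>0.
\]
Parabolic scaling changes $s$ and the size of $\Sigma$ but not $\chi$ or $\ep$, so we take $s=1$. Put
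\[
\xi=x-t,\qquad\ka=\ep/\chi,\qquad M=\chi\bar n,\qquad U=\chi\bar c\,'/\bar c .
\]
After one integration, the profile equations become
\begin{equation}\label{prof}
\left\{\begin{array}{l}
M'=-(1-U)M,\qquad \ep U'=M-U(1+\ka U),\\[1mm]
(M,U)(-\infty)=(1+\ka,1),\qquad(M,U)(+\infty)=(0,0).
\end{array}\right.
\end{equation}
The solution is unique up to translation, and we fix one. In the variables $(n,\nabla\ln c)$, \eqref{KS} is a system of viscous conservation laws and the wave is a viscous shock with a vacuum end state. All speeds are equivalent by scaling, so this shock cannot be made weak.

The logarithmic sensitivity was introduced by Keller and Segel \cite{KS} to explain traveling bands of bacteria, and it is also used to model angiogenesis \cite{LSN}. See \cite{Wa} for a survey of the traveling waves. In one dimension, Li and Wang \cite{LW} proved the stability of shocks without vacuum. The waves \eqref{prof} were treated by Jin, Li and Wang \cite{JLW} for $\ep=0$, and by Li, Li and Wang \cite{LLW} for small $\ep>0$. These works use weighted estimates for anti-derivatives. Choi, Kang, Kwon and Vasseur \cite{CKKV} obtained a contraction for large perturbations when $\ep=0$, for weak shocks away from vacuum.

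In two dimensions, the closest results are those of Chae, Choi, Kang and Lee \cite{CCKL} for $\ep=0$ and of Chae and Choi \cite{CC} for small $\ep>0$. They prove nonlinear stability of \eqref{prof} on a sufficiently thin periodic strip, where the Poincar\'e inequality across the strip absorbs the transverse terms. Such an argument cannot rule out an instability of longer transverse wavelength. To our knowledge, stability on wide channels and on the whole space has remained open, even for $\ep=0$.

For general viscous shocks, the method of $a$-contraction \cite{KV} has mostly been applied to weak waves; see \cite{KMV} for general one-dimensional systems. Vasseur, Wang and Zhang \cite{VWZ} reached arbitrarily large shocks of $u_t+(u^p)_x=u_{xx}$, $2\le p\le4$. They read the weight off the profile equation. A weighted Poincar\'e inequality then reduces the energy estimate to the sign of one explicit function on the range of the profile, and no smallness of the wave is used.

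Our estimate for \eqref{KS} also rests on a weight adapted to the profile. Our weight is the normalized reciprocal of the nonlinearity in the profile equation,
\begin{equation}\label{a}
a=a(U)=\frac{1+\ka}{U(1+\ka U)} .
\end{equation}
With this choice the linear estimate reduces to the positivity on $(0,1)$ of the cubic
\begin{equation}\label{g}
g(U)=(1-\ka^2)(1+U)+\ka(2+\ka)U^2+\ka^2U^3 .
\end{equation}
To make the estimate independent of $\Sigma$, we measure $n-\bar n$ by its smallest weighted anti-derivative. Unlike \cite{VWZ}, we use no shift.

Several ingredients are classical. Weights depending on the profile go back to Kawashima and Matsumura \cite{KM}, and multi-dimensional anti-derivatives to Goodman \cite{Go}. The norm of the smallest anti-derivative is Otto's weighted $\dot H^{-1}$ metric \cite{Ot}. An unweighted $\dot H^{-1}$ class is used for planar Navier--Stokes--Fourier shocks in \cite{HX}. The cross term that we use for $\ep=0$ is of Bresch--Desjardins type \cite{BD}.

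In the moving frame $(t,\xi,y)$, define
\begin{equation}\label{Fz}
F=\frac{\chi(n-\bar n)}{\sqrt M},\qquad\zeta=\chi\sqrt a\,\ln\frac c{\bar c},
\end{equation}
and
\begin{equation}\label{star}
\|F\|_*=\inf\Big\{\|h\|_{L^2}:\ h\in L^2(\Omega;\RR^d),\ \sqrt M\,F=-\nabla\cdot(\sqrt M\,h)\Big\}.
\end{equation}
For a fixed integer $k>d/2$, let
\[
\cN(t)^2=\|F\|_*^2+\|F\|_{H^k}^2+\|\zeta\|_{H^{k+1}}^2 .
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $\chi>0$, $0\le\ep\le\chi$ and $d\ge1$. There are $\delta,C_0>0$ such that, if $\cN(0)\le\delta$, then \eqref{KS} has a unique global solution with
\[
F\in C([0,\infty);H^k)\cap L^2(0,\infty;H^{k+1}),\qquad\zeta\in C([0,\infty);H^{k+1}).
\]
It satisfies
\begin{equation}\label{bound}
\sup_{t\ge0}\cN(t)^2+\int_0^\infty\big(\|F\|_{H^{k+1}}^2+\|\nabla\zeta\|_{H^k}^2\big)dt\le C_0\,\cN(0)^2
\end{equation}
and
\begin{equation}\label{conv}
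\lim_{t\to\infty}\ \sup_{(x,y)\in\Omega}\left(\frac{|n(t,x,y)-\bar n(x-t)|}{\sqrt{\bar n(x-t)}}+\Big|\frac{c(t,x,y)}{\bar c(x-t)}-1\Big|\right)=0 .
\end{equation}
If $\ep>0$, it also satisfies the weighted contraction
\begin{equation}\label{contr}
\frac d{dt}\left(\|F\|_*^2+\chi^2\int_\Omega a(U)\Big|\ln\frac c{\bar c}\Big|^2\right)\le0 .
\end{equation}
The constants $\delta$ and $C_0$ depend only on $\chi,\ep,d,k$ and a lower bound for the lengths of the circles in $\Sigma$.
\end{theorem}

\begin{remark}
If $\Omega=\RR^d$ and $d\ge3$, every $F_0\in C_c^\infty$ has $\|F_0\|_*<\infty$, whatever its mass. Indeed, the Sobolev inequality on a half-space $\{\xi<R\}$ containing the support of $F_0$ gives $|\int\sqrt MF_0\varphi|\le C\|\sqrt M\nabla\varphi\|_{L^2}$ for $\varphi\in C_c^\infty$. The Riesz theorem then provides $h$. On channels and in the plane, $\|F_0\|_*<\infty$ is a zero mass condition, as in \cite{JLW,LLW,CCKL,CC}. We do not remove it there.
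\end{remark}

\begin{remark}
For the linearized system, \eqref{contr} holds for all $0\le\ep\le\chi$ and data of any size, by \eqref{energy} and Lemma \ref{coer}. Hence no transverse wavelength is unstable in this norm. For $\ep>\chi$ the cubic \eqref{g} is negative near $U=0$, and that range is not covered.
\end{remark}

\noindent{\bf Notations.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. Integrals without limits are over $\Omega$, a prime means $d/d\xi$, and $e_1$ is the unit vector in the $\xi$ direction. The positive constants $C$ and $c_1$ have the same dependence as $C_0$ and may change from line to line. We write $A\simeq B$ if $A\le CB$ and $B\le CA$.

\section{Preliminaries and main result}

We first record the properties of the weight and construct the anti-derivative. We then state the local existence result and the a priori estimates, and deduce Theorem \ref{main} from them. Throughout, $0\le\ka\le1$.

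\subsection{The profile and the weight function}

The following lemma is proved in the Appendix.

\begin{lemma}\label{profile}
The profile satisfies $0<U<1$, $0<M\le U(1+\ka U)$, and
\begin{equation}\label{Uest}
-U'\simeq U(1-U),\qquad|U^{(j)}|\le C_jU(1-U)\quad(j\ge1).
\end{equation}
\end{lemma}

Set $m=\sqrt M$, $\theta=a^{-1/2}$ and $\ell=\theta'/\theta$. By the lemma,
\begin{equation}\label{aest}
a\ge1,\qquad a\simeq U^{-1},\qquad aM\le1+\ka,\qquad a-1\le Ca(1-U).
\end{equation}
Moreover, $\ell$ and $m'/m=-(1-U)/2$ are $O(1-U)$, and so are all their derivatives.

Write $\chi n=M(1+f)$ and $\psi=\chi\ln(c/\bar c)$, so that $F=mf$ and $\psi=\theta\zeta$. With $b=1+2\ka U$, equations \eqref{KS} and \eqref{prof} give
\begin{equation}\label{pert}
\left\{\begin{array}{l}
Mf_t=\nabla\cdot\big(M\nabla(f-\psi)\big)-\nabla\cdot(Mf\nabla\psi),\\[1mm]
\psi_t=\ep\Delta\psi+b\psi_\xi-Mf+\ka|\nabla\psi|^2 .
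\end{array}\right.
\end{equation}
Introduce the operators
\[
KG=m\nabla\frac Gm=\nabla G+\frac{1-U}2Ge_1,\qquad
K^*h=-\frac1m\nabla\cdot(mh)=-\nabla\cdot h+\frac{1-U}2h_1 .
\]
Then $K^*K=-\Delta+V$ with $V=\frac14(1-U)^2+\frac12U'$. Let
\[
q=\sqrt a\,\nabla\psi=\nabla\zeta+\ell\zeta e_1,\qquad r=F\nabla\psi=\theta Fq .
\]
System \eqref{pert} becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
F_t=-K^*K(F-m\psi)+K^*r=\Delta F-VF+K^*(m\theta q+r),\\[1mm]
\zeta_t=\ep\Delta\zeta+b_1\zeta_\xi+b_0\zeta-b_2F+\ka\theta|q|^2,
\end{array}\right.
\end{equation}
where $b_0=\ep(\ell'+\ell^2)+b\ell$, $b_1=b+2\ep\ell$ and $b_2=\sqrt{aM}$. All coefficients in \eqref{sys} are bounded with all their derivatives. The coefficients $V$ and $b_0$, with all their derivatives, are $O(1-U)$.

\subsection{Construction of the anti-derivative}

Let $\mathbb P$ be the orthogonal projection of $L^2(\Omega;\RR^d)$ onto the closure of $K(H^1)$. Its kernel is $\{h:K^*h=0\}$. Hence, if $K^*h=F$, then $w=\mathbb Ph$ attains the infimum in \eqref{star}, and
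\begin{equation}\label{dual}
\|w\|=\|F\|_*,\qquad\langle w,KG\rangle=\langle F,G\rangle\quad\text{for all }G\in H^1 .
\end{equation}
The field $w/m$ is curl-free and $K^*w=F$. So the curl of $w$, and the sum $\nabla\cdot w+F$, are linear in $w$ with smooth bounded coefficients. The div--curl identity gives $\|\nabla w\|_{H^j}\le C(\|F\|_{H^j}+\|w\|_{H^j})$. By induction and Sobolev embedding,
\begin{equation}\label{winf}
\|w\|_{L^\infty}\le C\|w\|_{H^k}\le C\cN .
\end{equation}
Along a solution of \eqref{sys} we have
\begin{equation}\label{wt}
w(t)=w(0)+\int_0^t\big(-K(F-m\psi)+\mathbb Pr\big)d\tau .
\end{equation}
Indeed, the right side lies in the range of $\mathbb P$, and $K^*$ maps it to $F(t)$. In particular, $\|F\|_*$ stays finite and is continuous in $t$.

\begin{proposition}[Local existence]\label{local}
For each $R>0$ there is $T>0$ with the following property. If $\|F_0\|_{H^k}+\|\zeta_0\|_{H^{k+1}}\le R$, then \eqref{sys} has a unique solution with
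\[
F\in C([0,T];H^k)\cap L^2(0,T;H^{k+1}),\qquad\zeta\in C([0,T];H^{k+1}).
\]
If $\ep>0$, then also $\zeta\in L^2(0,T;H^{k+2})$.
\end{proposition}

For $0\le j\le k+1$ put
\[
\cB_j=\|F\|_{H^j}^2+\|\nabla\zeta\|_{H^{j-1}}^2+\|\sqrt{1-U}\,\zeta\|^2,\qquad\cD=\cB_{k+1},
\]
where the middle term is omitted for $j=0$.

\begin{proposition}[A priori estimates]\label{apriori}
There are $\delta_0\in(0,1]$ and $C_0\ge1$, independent of $T$, such that every solution on $[0,T]$ with $\sup_{[0,T]}\cN\le\delta_0$ satisfies
\begin{equation}\label{ap}
\sup_{[0,T]}\cN^2+\int_0^T\cD\,dt\le C_0\,\cN(0)^2 .
\end{equation}
If $\ep>0$, it also satisfies \eqref{contr}.
\end{proposition}

Proposition \ref{apriori} is proved in Section 3, and Proposition \ref{local} in the Appendix.

\subsection{The continuity argument}

Take $\delta=\delta_0/(2\sqrt{C_0})$. As long as $\cN\le\delta_0$, estimate \eqref{ap} gives $\cN\le\delta_0/2$. Since $\cN$ is continuous, it never reaches $\delta_0$. By Proposition \ref{local} the solution is global. Thus \eqref{ap} holds with $T=\infty$, which proves \eqref{bound} and \eqref{contr}.

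\subsection{Time-asymptotic behavior}

By \eqref{sys}, $\|F_t\|_{H^{-1}}^2+\|\zeta_t\|^2\le C\cD$. Since $k\ge1$, the function $\|F\|^2+\|\nabla\zeta\|^2$ and its time derivative are both bounded by $C\cD\in L^1(0,\infty)$. So this function tends to zero. Interpolation with \eqref{bound} yields
\[
\|F\|_{L^\infty}+\|\nabla\zeta\|_{L^\infty}\to0 .
\]
If $|\zeta|\ge\eta>0$ at some point, then $|\zeta|\ge\eta/2$ on the ball of radius $\eta/(2\|\nabla\zeta\|_{L^\infty})$ around it. The volume of this ball in $\Omega$ tends to infinity with its radius, whereas $\|\zeta\|$ is bounded. Hence $\|\zeta\|_{L^\infty}\to0$. As $|\psi|\le|\zeta|$, we obtain \eqref{conv}. This proves Theorem \ref{main}.

\section{Uniform-in-time a priori estimates}

In this section $(F,\zeta)$ is a solution on $[0,T]$ with $\cN\le\delta_0\le1$. Since $H^k$ is an algebra and $\ell=O(1-U)$,
\begin{equation}\label{qr}
\|q\|_{H^j}^2\le C\cB_{j+1}\quad(0\le j\le k),\qquad\|q\|_{H^k}\le C\cN,\qquad\|r\|_{H^k}\le C\cN\|F\|_{H^k}.
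\end{equation}
The main step is an estimate for
\[
\cE=\|F\|_*^2+\|\zeta\|^2=\|w\|^2+\int a\psi^2 .
\]

\begin{proposition}\label{zero}
If $\delta_0$ is small, then
\begin{align}
&\frac{d\cE}{dt}+c_1\big(\cB_0+\|\nabla\zeta\|^2\big)\le0&&\text{if }0<\ep\le\chi,\label{E1}\\
&\frac{d\cE}{dt}+c_1\cB_0\le C\cN\cD&&\text{if }\ep=0.\label{E0}
\end{align}
\end{proposition}

We start with a weighted Poincar\'e inequality of Hardy type.

\begin{lemma}\label{hardy}
If $\sqrt U\phi$ and $\sqrt U\phi'$ belong to $L^2(\RR)$, then
\[
\int_\RR U(1-U)\phi^2d\xi\le C\int_\RR U|\phi'|^2d\xi+C\int_{-1}^1\phi^2d\xi .
\]
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{align*}
\int_0^\infty|U'|\phi^2d\xi&=U(0)\phi(0)^2+2\int_0^\infty U\phi\phi'd\xi,\\
\int_{-\infty}^0|U'|\phi^2d\xi&=(1-U(0))\phi(0)^2-2\int_{-\infty}^0(1-U)\phi\phi'd\xi .
\end{align*}
By \eqref{Uest}, $|U'|\simeq U$ for $\xi>0$, while $|U'|\simeq1-U$ and $U\simeq1$ for $\xi<0$. Apply Young's inequality to the last integrals, and bound $\phi(0)^2$ by $C\|\phi\|_{H^1(-1,1)}^2$.
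\end{proof}

By \eqref{dual} and \eqref{wt},
\[
\frac12\frac d{dt}\|w\|^2=-\langle F,F-m\psi\rangle+\langle w,r\rangle=-\int Mf(f-\psi)+\langle w,r\rangle .
\]
Nothing in this identity depends on the size of $\Sigma$. Multiplying the second equation of \eqref{pert} by $a\psi$ and adding, we get
\begin{equation}\label{energy}
\frac12\frac{d\cE}{dt}+\cQ=\langle w,r\rangle+\ka\int\psi|q|^2,
\end{equation}
where
\[
\cQ=\int Mf^2+\int(a-1)Mf\psi-\int a\psi(\ep\Delta\psi+b\psi_\xi).
\]
The right side of \eqref{energy} comes only from the nonlinear terms of \eqref{pert}.

\begin{lemma}\label{coer}
Let $\phi=\psi/U$ and $\omega=aU^2$. Then
\begin{equation}\label{identity}
\cQ=\int M\Big(f+\frac{a-1}2\psi\Big)^2+\ep\int\omega|\nabla\phi|^2+\int\Gamma\phi^2,
\end{equation}
where, with $g$ as in \eqref{g},
\begin{equation}\label{Gamma}
\Gamma=\frac{M(1-U)\,g(U)}{4(1+\ka U)^2}+\frac{(1+\ka)\ka^2UM|U'|}{(1+\ka U)^3}.
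\end{equation}
For $0\le\ep\le\chi$ we have $\Gamma>0$ and
\begin{equation}\label{Qlow}
\cQ\ge c_1\big(\cB_0+\ep\|\nabla\zeta\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the second equation of \eqref{prof} gives $\ep U''+bU'=M'=-(1-U)M$. Hence
\[
\ep\Delta\psi+b\psi_\xi=\ep U\Delta\phi+(2\ep U'+bU)\phi_\xi-(1-U)M\phi .
\]
Multiply by $-a\psi=-aU\phi$ and integrate by parts. This gives
\begin{equation}\label{gs}
-\int a\psi(\ep\Delta\psi+b\psi_\xi)=\ep\int\omega|\nabla\phi|^2+\int\Big(\frac{Z'}2+aU(1-U)M\Big)\phi^2,
\end{equation}
where $Z=aU(2\ep U'+bU)-\ep\omega'$. There are no boundary terms, because $\omega\phi^2=\zeta^2$, $\zeta\in H^1$, and $Z/\omega$ is bounded.

We now use the form of the weight. By \eqref{a},
\[
aU=\frac{1+\ka}{1+\ka U},\qquad\omega'=\frac{(1+\ka)U'}{(1+\ka U)^2}.
\]
So $Z$ is a multiple of the profile equation:
\[
Z=\frac{(1+\ka)(1+2\ka U)}{(1+\ka U)^2}\big[\ep U'+U(1+\ka U)\big]=\frac{(1+\ka)(1+2\ka U)}{(1+\ka U)^2}\,M .
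\]
The $U$-derivative of $(1+2\ka U)(1+\ka U)^{-2}$ is $-2\ka^2U(1+\ka U)^{-3}$. Using $M'=-(1-U)M$ and $U'<0$, we find
\begin{equation}\label{pot}
\frac{Z'}2+aU(1-U)M=\frac{(1+\ka)M(1-U)}{2(1+\ka U)^2}+\frac{(1+\ka)\ka^2UM|U'|}{(1+\ka U)^3}.
\end{equation}
Completing the square in $f$ leaves the term $-\frac14M(a-1)^2U^2\phi^2$, and
\[
(a-1)U=\frac{(1-U)(1+\ka+\ka U)}{1+\ka U}.
\]
Finally,
\[
2(1+\ka)-(1-U)(1+\ka+\ka U)^2=g(U).
\]
Together with \eqref{gs} and \eqref{pot}, this proves \eqref{identity} and \eqref{Gamma}. For $0\le\ka\le1$ the coefficients of $g$ are nonnegative and not all zero. So $\Gamma>0$.

It remains to prove \eqref{Qlow}. Note that $\omega\simeq U$, so $(1-U)\zeta^2\simeq U(1-U)\phi^2$. We claim that
\begin{equation}\label{loc}
\|\sqrt{1-U}\,\zeta\|^2\le C\cQ .
\end{equation}
If $\ep=0$, then $M=U$ and $\Gamma=\frac14U(1-U)(1+U)$, and the claim is immediate. If $\ep>0$, apply Lemma \ref{hardy} for each $y$, and use that $\Gamma$ has a positive minimum on $[-1,1]$.

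By \eqref{aest}, $M(a-1)^2\psi^2\le C(1-U)\zeta^2$. So \eqref{loc} and the first term of \eqref{identity} give $\|F\|^2=\int Mf^2\le C\cQ$. Lastly,
\[
\nabla\zeta=\sqrt\omega\,\nabla\phi+\frac{\omega'}{2\omega}\zeta e_1,\qquad\frac{|\omega'|}\omega\le C(1-U),
\]
so $\ep\|\nabla\zeta\|^2\le C\cQ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
By \eqref{winf}, the right side of \eqref{energy} is at most
\[
\|w\|_{L^\infty}\|F\|\|q\|+\|\zeta\|_{L^\infty}\|q\|^2\le C\cN\big(\cB_0+\|\nabla\zeta\|^2\big).
\]
If $\ep>0$ and $\delta_0$ is small, this is absorbed by \eqref{Qlow}, and \eqref{E1} follows. If $\ep=0$, we bound it by $C\cN\cD$ and obtain \eqref{E0}.
\end{proof}

Inequality \eqref{E1} contains \eqref{contr}. We turn to the derivatives.

\begin{proposition}\label{highpos}
If $0<\ep\le\chi$ and $\delta_0$ is small, then \eqref{ap} holds.
\end{proposition}

\begin{proof}
Set
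\[
\mathcal G=\|F\|_{H^k}^2+\|\nabla\zeta\|_{H^k}^2,\qquad\mathcal H=\|\nabla F\|_{H^k}^2+\ep\|\nabla^2\zeta\|_{H^k}^2 .
\]
For $|\alpha|\le k$, apply $\partial^\alpha$ to \eqref{sys}. Test the first equation with $\partial^\alpha F$ and the second with $-\Delta\partial^\alpha\zeta$. By \eqref{qr} and $\cN\le1$, the squared $H^k$ norms of
\[
VF,\qquad m\theta q+r,\qquad b_1\zeta_\xi+b_0\zeta-b_2F+\ka\theta|q|^2
\]
are at most $C(\mathcal G+\cB_0)$. Young's inequality therefore gives
\[
\frac{d\mathcal G}{dt}+\mathcal H\le C(\mathcal G+\cB_0).
\]
By interpolation, $\mathcal G\le\eta\mathcal H+C_\eta(\|F\|^2+\|\nabla\zeta\|^2)$ for every $\eta>0$. Consequently
\[
\frac{d\mathcal G}{dt}+\frac12\mathcal H\le C\big(\cB_0+\|\nabla\zeta\|^2\big).
\]
Add a large multiple of \eqref{E1} and integrate in time. Since $\cE+\mathcal G\simeq\cN^2$ and $\cD\le C(\mathcal H+\cB_0+\|\nabla\zeta\|^2)$, we obtain \eqref{ap}.
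\end{proof}

For $\ep=0$ the chemical does not diffuse, and the damping of $\nabla\zeta$ must come from the coupling.

\begin{proposition}\label{highzero}
If $\ep=0$ and $\delta_0$ is small, then \eqref{ap} holds.
\end{proposition}

\begin{proof}
Now $M=U$, $m=\theta=\sqrt U$ and $\ell=-(1-U)/2$. System \eqref{sys} reads
\begin{equation}\label{sys0}
F_t=\nabla\cdot(\nabla F-U\nabla\zeta-r)+R,\qquad\zeta_t=\zeta_\xi+\ell\zeta-F,
\end{equation}
where
\[
R=-VF-(U\ell\zeta)_\xi-\ell(Uq_1+r_1).
\]
Let $|\alpha|=j\le k$, and write $F_\alpha=\partial^\alpha F$, $\zeta_\alpha=\partial^\alpha\zeta$, and
\[
A=\cB_j^{1/2}+\|r\|_{H^k}.
\]
Every coefficient in $R$ is $O(1-U)$ with all its derivatives. The only derivative of $\zeta$ of order $j+1$ in $\partial^\alpha R$ is $\partial_\xi\zeta_\alpha$. Hence
\begin{equation}\label{R}
\big\|(1-U)^{-1/2}\partial^\alpha R\big\|\le C\big(A+\|\nabla\zeta_\alpha\|\big),\qquad\|\sqrt{1-U}\,\zeta_\alpha\|\le A .
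\end{equation}
The commutators $[\partial^\alpha,U]\nabla\zeta$ and $[\nabla\partial^\alpha,\ell]\zeta$ are bounded by $CA$ in $L^2$. From \eqref{sys0} and \eqref{R} we obtain
\begin{align*}
\frac12\frac d{dt}\|\nabla\zeta_\alpha\|^2&\le-\int\frac{1-U}2|\nabla\zeta_\alpha|^2-\langle\nabla F_\alpha,\nabla\zeta_\alpha\rangle+CA\|\nabla\zeta_\alpha\|,\\
-\langle\partial_tF_\alpha,\zeta_\alpha\rangle&\le-\int U|\nabla\zeta_\alpha|^2+\langle\nabla F_\alpha,\nabla\zeta_\alpha\rangle+CA\big(A+\|\nabla\zeta_\alpha\|\big),\\
-\langle F_\alpha,\partial_t\zeta_\alpha\rangle&\le CA\big(A+\|\nabla\zeta_\alpha\|\big).
\end{align*}
At top order the first line is justified by mollification, which commutes with $\partial_t-\partial_\xi$. In the sum the terms $\langle\nabla F_\alpha,\nabla\zeta_\alpha\rangle$ cancel, and $\frac12(1-U)+U\ge\frac12$. Therefore
\begin{equation}\label{zstep}
\frac d{dt}\Big(\frac12\|\nabla\zeta_\alpha\|^2-\langle F_\alpha,\zeta_\alpha\rangle\Big)+\frac14\|\nabla\zeta_\alpha\|^2\le C\cB_j+C\cN\cD,
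\end{equation}
where we used $\|r\|_{H^k}^2\le C\cN\cD$. Testing the differentiated equation for $F$ with $F_\alpha$ gives
\begin{equation}\label{Fstep}
\frac d{dt}\|F_\alpha\|^2+\|\nabla F_\alpha\|^2\le C\cB_j+C\|\nabla\zeta_\alpha\|^2+C\cN\cD .
\end{equation}
The cross term in \eqref{zstep} is of lower order. By \eqref{dual} for $j=0$, and by one integration by parts for $j\ge1$,
\begin{equation}\label{cross}
|\langle F,\zeta\rangle|\le C\|F\|_*\|\zeta\|_{H^1},\qquad|\langle F_\alpha,\zeta_\alpha\rangle|\le C\|F\|_{H^{j-1}}\|\nabla\zeta_\alpha\|\quad(j\ge1).
\end{equation}

Let $S=\cN(0)^2+\delta_0\int_0^T\cD\,dt$. By \eqref{E0},
\begin{equation}\label{base}
\sup_{[0,T]}\cE+\int_0^T\cB_0\,dt\le CS .
\end{equation}
We claim that, for $j=0,\dots,k$,
\begin{equation}\label{ind}
\sup_{[0,T]}\big(\|F\|_{H^j}^2+\|\zeta\|_{H^{j+1}}^2\big)+\int_0^T\cB_{j+1}\,dt\le CS .
\end{equation}
Assume \eqref{base} and, if $j\ge1$, the bound \eqref{ind} for $j-1$. Then $\int_0^T\cB_j\,dt\le CS$. For $|\alpha|=j$, integrate \eqref{zstep} in time and use \eqref{cross} and Young's inequality. This gives
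\[
\sup_{[0,T]}\|\nabla\zeta_\alpha\|^2+\int_0^T\|\nabla\zeta_\alpha\|^2dt\le CS .
\]
Integrating \eqref{Fstep} then gives
\[
\sup_{[0,T]}\|F_\alpha\|^2+\int_0^T\|\nabla F_\alpha\|^2dt\le CS .
\]
So \eqref{ind} holds for $j$, and the claim follows by induction.

By \eqref{base} and \eqref{ind} with $j=k$,
\[
\sup_{[0,T]}\cN^2+\int_0^T\cD\,dt\le C\cN(0)^2+C\delta_0\int_0^T\cD\,dt .
\]
For small $\delta_0$ this is \eqref{ap}.
\end{proof}

Propositions \ref{zero}, \ref{highpos} and \ref{highzero} prove Proposition \ref{apriori}. The domain entered the estimates only through Sobolev and interpolation inequalities. Their constants are uniform when the lengths of the circles are bounded from below.

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{profile}.} The existence of the wave is known \cite{Wa,LLW}. We recall the construction in order to obtain \eqref{Uest}. If $\ep=0$, then $M=U=(1+e^\xi)^{-1}$ up to translation, and the lemma is clear.

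Let $\ep>0$, and consider the region
\[
\mathcal R=\{0<U<1,\ 0<M<U(1+\ka U)\},
\]
in which $M'<0$ and $U'<0$. It is positively invariant. Indeed, the line $M=0$ is invariant and $U'<0$ on the side $U=1$. On the curve $M=U(1+\ka U)$ we have $[U(1+\ka U)-M]'=-M'>0$.

The point $(1+\ka,1)$ is a saddle. Its positive eigenvalue $\mu$ solves $\ep\mu^2+(1+2\ka)\mu=1+\ka$, with eigenvector $(1+2\ka+\ep\mu,1)$. Hence the branch of the unstable manifold on which $U<1$ enters $\mathcal R$. By monotonicity it converges to $(0,0)$. On the other branch $M$ and $U$ keep increasing, so the connection is unique.

As $\xi\to-\infty$ we have $-U'/(1-U)\to\mu$. The origin is a stable node with eigenvalues $-1$ and $-1/\ep$, so the orbit arrives tangent to an eigenvector. Since $0<M<2U$, the $U$-component of this eigenvector is nonzero. Thus $U'/U$ tends to one of the two eigenvalues as $\xi\to+\infty$. This proves $-U'\simeq U(1-U)$. The bounds on higher derivatives follow by induction from $\ep U''=-bU'-(1-U)M$, $M'=-(1-U)M$ and $M<2U$. \qed

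\medskip
\noindent{\bf Proof of Proposition \ref{local}.} Let $T\le1$. Consider the ball of radius $CR$, with $C$ large, for the norm
\[
\|F\|_{C([0,T];H^k)}+\|F\|_{L^2(0,T;H^{k+1})}+\|\zeta\|_{C([0,T];H^{k+1})}.
\]
Given $(F,\zeta)$ in this ball, define $(\tilde F,\tilde\zeta)$ with initial data $(F_0,\zeta_0)$ by
\begin{align*}
\tilde F_t-\Delta\tilde F&=-VF+K^*(m\theta q+r),\\
\tilde\zeta_t-\ep\Delta\tilde\zeta&=b_1\zeta_\xi+b_0\zeta-b_2F+\ka\theta|q|^2&&\text{if }\ep>0,\\
\tilde\zeta_t-\tilde\zeta_\xi&=\ell\zeta-F&&\text{if }\ep=0.
\end{align*}
Since $H^k$ is an algebra, the three right sides are bounded by $C(R)\sqrt T$ in $L^2(0,T;H^{k-1})$, $L^2(0,T;H^k)$ and $L^1(0,T;H^{k+1})$, respectively. As functions of $(F,\zeta)$ they are Lipschitz, with constant $C(R)\sqrt T$, in the same norms.

By the energy estimates for the heat and transport equations, the map $(F,\zeta)\mapsto(\tilde F,\tilde\zeta)$ is a contraction of the ball when $T=T(R)$ is small. Its fixed point is the required solution, and the same Lipschitz bounds give uniqueness. For $\ep>0$ the heat estimate also gives $\zeta\in L^2(0,T;H^{k+2})$. \qed

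\end{document}
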